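\documentclass[11pt]{article}
\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Large dimensional U-statistic correlation matrices: The central limit theorem for general kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a central limit theorem for smooth linear spectral statistics of the $p\times p$ matrix obtained by evaluating a symmetric kernel at pairs of i.i.d.\ points. The kernel and the underlying space are arbitrary, subject to three conditions that involve only one or two points. The mean and covariance are explicit, and there are no outlying eigenvalues. With $n$ observations, the conditions hold for every symmetric rank U-statistic, of any order and any degeneracy $d$, throughout the range $p=O(n^d)$. They also hold for distance covariance and HSIC when $p=O(n)$, and for the symmetrized Chatterjee correlation when $p=O(n^2)$. Under independence, this answers a question of Chen and Wang on general U-statistic correlation matrices. For Hoeffding's $D$, the Blum--Kiefer--Rosenblatt $R$ and the Bergsma--Dassios $\tau^*$, we find a Mar\v{c}enko--Pastur law at $p\asymp n^2$ and a fourth cumulant term in the fluctuations.
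\end{abstract}

\section{Introduction}
A correlation matrix applies one measure of dependence to every pair among $p$ features, each observed $n$ times. Many tests of independence are linear spectral statistics (LSS) $\sum_i f(\lambda_i)$ of such a matrix. To calibrate them for large $p$ and $n$, one needs a central limit theorem (CLT) with explicit mean and variance. The model result is that of \citet{BS} for sample covariance matrices, whose fourth moment terms were found by \citet{PZ}. See \citet{BY} for Wigner matrices and \citet{Ly} for tensor products.

Rank correlations are attractive because they require no moments of the data. So far they have been treated one at a time. \citet{BLPZ} handled polynomial statistics of Spearman's matrix, and \citet{LWL} handled Kendall's matrix. \citet{CW} reached analytic test functions for Spearman's matrix. By a comparison argument they also treated its improved version, a U-statistic of order three, and they proposed general U-statistic correlation matrices as an open problem.

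All these statistics are non-degenerate. The standard rank U-statistics that detect arbitrary dependence, namely $D$, $R$ and $\tau^*$, are degenerate, and much less is known about them. \citet{LD} treated the single function $f(x)=x^2$, and \citet{DHY26} recently proved a semicircle law for $p\asymp n$. For Chatterjee's correlation, \citet{DHY25} obtained a CLT for polynomials, centered at the expectation, again for $p\asymp n$. For inner-product kernels, the limiting spectral distribution was found by \citet{CS}, \citet{LY} and \citet{DLMY}. We know of no earlier CLT for a general kernel.

We regard each feature as one random point, so that a correlation matrix becomes a kernel matrix. The paper makes three contributions.
\begin{enumerate}
\item Theorem \ref{thm:main} is a CLT for general kernel matrices. The kernel need not be positive definite, of finite rank, or a function of an inner product. The Bai--Silverstein and Wigner formulas are special values of its mean and covariance.
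\item Theorem \ref{thm:U} applies it to U-statistics of arbitrary order and degeneracy. For rank statistics it covers $p=O(n^d)$ and gives the limits of the extreme eigenvalues. Theorem \ref{thm:rank} treats Chatterjee's and Spearman's coefficients.
\item Theorem \ref{thm:app} gives closed formulas for $D$, $R$ and $\tau^*$, including the null distribution of a log-determinant statistic.
\end{enumerate}

The proof identifies the Hoeffding decomposition of the log-determinant. Its component of order $r\ge2$ is a sum over $r$-cycles of one deterministic, renormalized kernel. Several ingredients are borrowed. Leave-one-out identities are used as in \citet{BS}. Cycles are known to diagonalize the fluctuations of Wishart and Wigner type matrices \citep{KMS,BM}. Lemma \ref{lem:tensor} is the tensor power argument of \citet{We}, and Lemma \ref{lem:edge} is the counting argument for quasirandom graphs \citep{CGW}. Bounding eigenvalues through their multiplicities follows \citet{Go}, and the representation theory of rank U-statistics was developed by \citet{EZ}. Excluding outliers through the expected trace goes back to \citet{HT}.

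Section 2 collects tools, Section 3 states the main results, and Section 4 gives the applications. Section 5 discusses what is left open. The proofs occupy Section 6 and the Appendix.

\section{Preliminary result in RMT}
Let $\nu$ be a finite, purely atomic measure on $\R$ with bounded support. There is a unique probability measure $\mu$ whose Stieltjes transform $m(z)=\int(x-z)^{-1}\mu(dx)$ satisfies
\begin{equation}\label{eq:m}
-\frac1{m}=z+\int\frac{m}{1+\lambda m}\,\nu(d\lambda),\qquad z\in\C\setminus\R .
\end{equation}
It is the centered, freely infinitely divisible law attached to $\nu$ \citep{BV}. For $\nu=\delta_0$ it is the semicircle law. For $\nu=\delta_\lambda$ with $\lambda\neq0$ it is the law of $(W-1)/\lambda$, where $W$ has the Mar\v{c}enko--Pastur law of ratio $\lambda^2$. Put
\[
\omega=-\frac1m,\qquad \theta(z,z')=\int\frac{\nu(d\lambda)}{(\lambda-\omega(z))(\lambda-\omega(z'))}.
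\]

\begin{lem}\label{lem:law}
For $z\in\C^+$, equation \eqref{eq:m} has only one solution in $\C^+$. The function $\omega$ is analytic off $\supp\mu$. If $z$ is at distance $\Delta>0$ from $\supp\mu$, then $|\lambda-\omega(z)|\ge\Delta$ for $\lambda=0$ and for every atom $\lambda$ of $\nu$, and
\[
1-\theta(z,\bar z)\ge\frac1{1+\nu(\R)/\Delta^2},\qquad \frac{dm}{dz}=\frac{m^2}{1-\theta(z,z)} .
\]
Moreover $|\theta(z,z')|^2\le\theta(z,\bar z)\,\theta(z',\bar z')<1$ off $\supp\mu$.
\end{lem}

For $f\in C_c^\infty(\R)$, let $\tilde f\in C_c^\infty(\C)$ be an extension such that $\bar\partial\tilde f$ vanishes to infinite order on $\R$. If $\Phi$ is analytic off $\R$ and grows at most polynomially in $1/|\Im z|$, set
\[
[f,\Phi]=\frac1\pi\int\partial\bar\partial\tilde f\;\Phi\,d^2z=-\frac1\pi\int\bar\partial\tilde f\;\frac{d\Phi}{dz}\,d^2z .
\]
We write $[f_1\otimes f_2,\Phi]$ for the same operation in two variables. The Helffer--Sj\"ostrand formula reads $\tr f(H)=[f,\log\det(H-z)]$. When $f$ is analytic near the singularities of $\Phi$, the bracket is the contour integral $\frac1{2\pi i}\oint f\,d\Phi$ around them.

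Covariances of complex variables are bilinear throughout. A symmetric function $Z$ of i.i.d.\ points $Y_1,\dots,Y_N$ has the Hoeffding decomposition
\[
Z=\E Z+\sum_{r\ge1}p^{-r/2}\sum_{|A|=r}Z_r(Y_A),\qquad Z_r=p^{r/2}\,\Pi\,\E[Z\mid Y_1,\dots,Y_r],
\]
where $\Pi$ centers in each variable separately. The terms are orthogonal. Hence, for any $Z^\flat$ not depending on $Y_1$,
\begin{equation}\label{eq:hoeff}
\cov(Z,Z')=\sum_r\binom Nr\frac{\E Z_rZ_r'}{p^r},\qquad
\sum_r r\binom Nr\frac{\E|Z_r|^2}{p^r}\le N\,\E|Z-Z^\flat|^2 .
\end{equation}

\section{Main result}
\subsection{Kernel matrix}
Let $X_1,\dots,X_p$ be independent points with law $P$ on an arbitrary space. Let $k$ be a real symmetric kernel and $b$ a real function with mean zero. All of these may depend on $p$. We study the matrix
\[
H_{ij}=p^{-1/2}k(X_i,X_j)\quad(i\ne j),\qquad H_{ii}=p^{-1/2}b(X_i).
\]
Write $\la\varphi,\psi\ra=\int\varphi\psi\,dP$ and $k_x=k(x,\cdot)$. Expectations and norms $\|\cdot\|_q$ of a kernel are taken at independent points, and $\|\cdot\|_\op$ is its norm as an operator on $L^2(P)$. Products of kernels are pointwise. Let $\Lambda$ be the integral operator with kernel $\sqrt p\,k$, and put
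\[
k^{(2)}(x,y)=\sqrt p\,\la k_x,k_y\ra,\qquad \nu=\frac1p\sum_j\lambda_j(\Lambda)^2\,\delta_{\lambda_j(\Lambda)} .
\]
We assume the following as $p\to\infty$, for every $q<\infty$.
\begin{itemize}
\item[(A1)] $\|\Lambda\|_\op\le C_0$ and $\|k\|_q+\|k^{(2)}\|_q+\|b\|_q\le C_q$.
\item[(A2)] $\|Q-\E Q\|_\op\to0$ for $Q=k^2$ and for $Q=(k^{(2)})^2$.
\item[(A3)] $\big\|\la\gamma(\Lambda)k_x,k_x\ra-\int\gamma\,d\nu\big\|_q\le C_q\,p^{-1/2}\|\gamma\|_{\rm Lip}$ for every Lipschitz function $\gamma$.
\end{itemize}
Here $\|\gamma\|_{\rm Lip}$ is the supremum norm plus the Lipschitz constant on $[-C_0,C_0]$.

Let $\mu,m,\theta$ be attached to $\nu$ as in Section 2. With $S=(1+m\Lambda)^{-1}$, define the renormalized kernel and diagonal by
\[
g(x,y)=(Sk_x)(y),\qquad u(x)=b(x)-\sqrt p\,m\,\big(\la Sk_x,k_x\ra-\E\la Sk_x,k_x\ra\big).
\]
A prime on $m$, $g$ or $u$ means that $z$ is replaced by $z'$. Thus $\theta(z,z')=mm'\,\E gg'$. Let $\kappa(z,z')=\cov(g^2,g'^2)-2(\E gg')^2$, and set
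\begin{align}
\cC(z,z')&=-2\log(1-\theta)-2\theta+mm'\,\E uu'+\tfrac12(mm')^2\kappa,\label{eq:C}\\
\beta(z)&=-\tfrac12\log\big(1-\theta(z,z)\big)-\tfrac12\,\cC(z,z).\label{eq:beta}
\end{align}

\begin{thm}\label{thm:main}
Assume (A1)--(A3), and let $T(f)=\tr f(H)-p\int f\,d\mu$.

(i) Let $f_1,\dots,f_J\in C_c^\infty(\R)$ be real. The numbers $[f_i,\beta]$ and $[f_i\otimes f_j,\cC]$ are bounded in $p$, and $\E T(f_i)=[f_i,\beta]+o(1)$. The L\'evy--Prokhorov distance between the law of $(T(f_i))_{i\le J}$ and the Gaussian law with means $[f_i,\beta]$ and covariances $[f_i\otimes f_j,\cC]$ tends to zero.

(ii) Suppose that for large $p$, $\supp\mu$ lies in a fixed compact subset of an open set $U$. Then all eigenvalues of $H$ lie in $U$ with probability tending to one, and the Gaussian approximation holds for $f_i\in C^\infty(U)$.
\end{thm}

\begin{remark}
Some condition like (A2) is needed. Indeed $\tr H^2$ is essentially a U-statistic with kernel $k^2$, so a non-vanishing eigenvalue of $k^2-\E k^2$ produces a $\chi^2$ term. Condition (A3) keeps the variances bounded.
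\end{remark}

\begin{remark}
The Gram matrix of vectors with covariance $\Sigma$ corresponds, up to a shift, to $k=x^\top y/\sqrt p$ and $b=(|x|^2-\tr\Sigma)/\sqrt p$. Then $u$ is the centered form $x^\top(1+m\Sigma)^{-1}x/\sqrt p$. For Gaussian vectors $mm'\E uu'=2\theta$ and $\kappa\to0$. This leaves $\cC=-2\log(1-\theta)$ and $\beta=\frac12\log(1-\theta)$, as in \citet{BS}. Setting $g=k$ and $u=b$ instead gives the formulas of \citet{BY}.
\end{remark}

\subsection{U-statistic correlation matrix}
Now let $X_j\in\R^n$ be the $j$th column of an $n\times p$ data matrix whose entries are i.i.d.\ with a fixed law. Let $h(x;y)=h(y;x)$ be a fixed function on $\R^\ell\times\R^\ell$, unchanged when one permutation is applied to both $x$ and $y$. Put
\[
K(x,y)=\binom n\ell^{-1}\sum_{|I|=\ell}h(x_I;y_I),\qquad k=K/\|K\|_2,\qquad b=0 .
\]
Then $H$ is the standardized off-diagonal part of the matrix of pairwise U-statistics. We use the following condition.
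\begin{itemize}
\item[(U)] $h$ is a finite sum of products $h'(x)h''(y)$ of functions with all moments finite. For some $d\ge1$,
\[
\E[h\mid x_1,\dots,x_{d-1},y]=0,\qquad h_d:=\E[h\mid x_1,\dots,x_d,y_1,\dots,y_d]\ne0 .
\]
\end{itemize}
The sample covariance has this form with $d=1$. The unbiased distance covariance and HSIC have it with $d=2$, since their kernels symmetrize a product of two factors $a(x_1,x_2)+a(x_3,x_4)-a(x_1,x_3)-a(x_2,x_4)$.

We call $h$ a \emph{rank kernel} if it is nonzero, has mean zero, and depends only on the ranks within $x$ and within $y$. In this case the features need only be independent and continuous, because they can be transformed to uniform variables.

Under (U), diagonalize $h_d(x;y)=\|h_d\|_2\sum_j t_j\,e_j(x)e_j(y)$. The sum is finite, the $e_j$ are orthonormal, and $\sum t_j^2=1$. Put
\[
c_n=p\Big/\binom nd,\qquad \nu^0=\sum_jt_j^2\,\delta_{t_j\sqrt{c_n}},\qquad \zeta_j(x,y)=\binom nd^{-1/2}\sum_{|A|=d}e_j(x_A)e_j(y_A).
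\]

\begin{thm}\label{thm:U}
Every rank kernel satisfies (U). Let $n,p\to\infty$ with $c_n\to c\in[0,\infty)$. Suppose that $h$ is a rank kernel, or that (U) holds and $p=O(n)$. Then (A1)--(A3) hold, so Theorem \ref{thm:main} applies. Furthermore:

(i) $\nu$ converges weakly to $\nu_\infty=\sum_jt_j^2\delta_{t_j\sqrt c}$, and $g-\sum_j t_j(1+mt_j\sqrt c)^{-1}\zeta_j\to0$ in every $L^q$.

(ii) For a rank kernel, $u=0$. Also $\supp\mu$ eventually lies in any given neighborhood of $\supp\mu_\infty$, where $\mu_\infty$ is the law attached to $\nu_\infty$. The extreme eigenvalues of $H$ converge in probability to the extreme points of $\supp\mu_\infty$.

(iii) If $p^3=o(n^{d+2})$, the centering law $\mu$ may be replaced by the law $\mu^0$ attached to $\nu^0$.
\end{thm}

\begin{remark}\label{rem:kappa}
If $d=1$, the $\zeta_j$ are asymptotically Gaussian, so $\kappa\to0$. If $h_d$ has rank one, then $(mm')^2\kappa=\kappa_4\theta^2+o(1)$ with $\kappa_4=\lim\E k^4-3$.
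\end{remark}

\subsection{Other rank correlation matrices}
For rank correlations, only moments have to be checked.

\begin{thm}\label{thm:rank}
Let $P$ be the uniform law on rank vectors $\sigma\in S_n$, with $n\to\infty$ and $b=0$. Suppose that $k$ is invariant under relabeling the observations, and that each $k(\cdot,\tau)$ is a sum of functions of at most $(n-2)/2$ ranks. Then (A1) implies (A2) and (A3), and $u=0$. All these hypotheses, including (A1), hold in the following cases:
\begin{itemize}
\item Spearman's correlation, $k=\sqrt{n-1}\,\rho$, with $p=O(n)$;
\item Chatterjee's correlation, $k=\frac{\sqrt n}2\big(\xi(\sigma,\tau)+\xi(\tau,\sigma)\big)$, with $p=O(n^2)$.
\end{itemize}
\end{thm}

\section{Application}
We turn to testing independence with the consistent rank correlations.

\begin{thm}\label{thm:app}
Let $H$ be built from $D$, $R$ or $\tau^*$, with independent continuous features. Let $n,p\to\infty$ with $c_n=p/\binom n2\to c\in[0,\infty)$. Then $\nu_\infty=\delta_{\sqrt c}$, and the largest eigenvalue tends to $2+\sqrt c$ in probability. Theorem \ref{thm:main} holds with the limits
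\begin{gather*}
\theta=\frac{mm'}{(1+\sqrt c\,m)(1+\sqrt c\,m')},\\
\cC=-2\log(1-\theta)-2\theta+\frac{216}{49}\theta^2,\qquad
\beta=\frac12\log(1-\theta)+\theta-\frac{108}{49}\theta^2,
\end{gather*}
where $z'=z$ in $\beta$. In particular, let $p=o(n^{4/3})$ and $s>2$, and put $\vartheta=(s-\sqrt{s^2-4})^2/4$. Then
\[
\log\det(H+s)-p\int\log(x+s)\,\mu^0(dx)
\]
converges in law to the normal distribution with mean $\beta$ and variance $\cC$, both evaluated at $\theta=\vartheta$. Here $\mu^0$ is the standardized Mar\v{c}enko--Pastur law of ratio $c_n$.
\end{thm}

The last statement calibrates a distribution-free test of Stein loss type for each of the three coefficients.

As a check on \eqref{eq:C} and \eqref{eq:beta}, take Spearman's matrix with $p/n\to y\in(0,1)$. Here $\nu=\delta_\lambda$ with $\lambda^2=p/(n-1)$, while $u=0$ and $\kappa\to0$. The log-determinant corresponds to $z=-1/\lambda$, where $\theta=\lambda^2$. We get the variance $-2\log(1-y)-2y$ and the mean $\frac12\log(1-y)+y$. Centering with the ratio $p/n$ instead of $p/(n-1)$ adds $\log(1-y)+y$ to the mean. The total $\frac32\log(1-y)+2y$ and the variance agree with Theorem 4.1 of \citet{CW}.

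\section{Discussion}
A rank U-statistic of degeneracy $d$ has critical dimension $n^d$. Below it the limiting law is the semicircle, and at it the limit is a free convolution of scaled Mar\v{c}enko--Pastur laws. This explains why Spearman's matrix and Hoeffding's matrix look so different when $p\asymp n$.

Our results have three limitations. Condition (A1) asks for all moments of the kernel, which restricts the data when the statistic is not based on ranks. Outside the range of Theorem \ref{thm:U}(iii), the centering uses the exact spectrum of $K$ at sample size $n$. Finally, we treat independent features only, so the second question of \citet{CW}, on local alternatives, is not addressed.

\section{Proof}
\subsection{Proof sketch}
Let $z$ range over a bounded subset of $\C^+$, and put $\eta=\Im z$. The lower half-plane is handled by conjugation. We write $Z=\cO(\varepsilon)$ if for each $q$ there is a constant $C$ with $\|Z\|_q\le C\eta^{-C}\varepsilon$. We write $Z=o(1)$ if, for fixed $z$, $\|Z\|_q\to0$ for every $q$. By interpolation, a variable that is $\cO(1)$ and tends to zero in $L^1$ is $o(1)$.

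Put $G=(H-z)^{-1}$ and $F(z)=\sum_i\log(\lambda_i(H)-z)$. Theorem \ref{thm:main} reduces to two lemmas.

\begin{lem}\label{lem:clt}
We have $\|F-\E F\|_2=\cO(1)$. At finitely many fixed nonreal points, $F-\E F$ is asymptotically jointly Gaussian with covariance $\cC$.
\end{lem}

\begin{lem}\label{lem:mean}
We have $\E\tr G-pm=\cO(1)$, and $\E\tr G-pm=-d\beta/dz+o(1)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:law}, (A3) and Lemma \ref{lem:adm} below, $\beta$ and $\cC$ grow at most polynomially near $\R$, uniformly in $p$. So the brackets are bounded. Lemma \ref{lem:mean} and dominated convergence give $\E T(f)=[f,\beta]+o(1)$.

Next, $T(f)-\E T(f)=[f,F-\E F]$. By Lemma \ref{lem:clt}, a thin strip around $\R$ contributes little in $L^2$, uniformly in $p$. Outside the strip, Cauchy's estimate shows that Riemann sums approximate the integral in $L^2$, again uniformly. These sums are asymptotically Gaussian, which proves (i).

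By Lemma \ref{lem:law}, $mS=(\Lambda-\omega)^{-1}$ is analytic in operator norm off $\supp\mu$. Hence so are $u$ in $L^2$ and, by Lemma \ref{lem:tensor}, $g$ in $L^4$. Since $|\theta|<1$ there, $\beta$ and $\cC$ are analytic and single-valued off $\supp\mu$. Take $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ near the compact set in (ii). Then $[\chi,\beta]=\frac1{2\pi i}\oint d\beta=0$, so $\E[p-\tr\chi(H)]\to0$. Thus the spectrum lies in $\supp\chi$ with probability tending to one. Now apply (i) to the $f_i$ multiplied by a cutoff equal to one on $\supp\chi$.
\end{proof}

To prove the two lemmas we first estimate bilinear forms of the resolvent. We then compute their Hoeffding components, which turn out to be sums over paths.

\subsection{Resolvent estimates}
An \emph{environment} $Y$ is a family of at most $p$ independent points with law $P$. Let $G^Y$ and $F^Y$ refer to the matrix built from $Y$, still normalized by $\sqrt p$. The \emph{test points} $x,y,t,\dots$ have law $P$ and are independent of $Y$. Unless stated otherwise, they are also independent of each other. For functions $\varphi,\psi$ define
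\begin{gather*}
\Gamma(\varphi,\psi)=\frac1p\sum_{i,j}\varphi(Y_i)G^Y_{ij}\psi(Y_j),\qquad \widehat\varphi(t)=\varphi(t)-\sqrt p\,\Gamma(\varphi,k_t),\\
w(x,t)=\widehat{k_x}(t),\qquad M(t)=\frac{b(t)}{\sqrt p}-z-\Gamma(k_t,k_t),\qquad \delta(t)=M(t)-\frac1m .
\end{gather*}
Then $\Im M\le-\eta$. When $t$ is added to $Y$, the Schur complement formula gives
\begin{gather}
\Gamma^{Y\cup t}(\varphi,\psi)=\Gamma(\varphi,\psi)+\frac{\widehat\varphi(t)\widehat\psi(t)}{pM(t)},\label{eq:add}\\
(G^{Y\cup t}\psi)_t=\frac{\widehat\psi(t)}{M(t)},\qquad G^{Y\cup t}_{tt}=\frac1{M(t)},\qquad F^{Y\cup t}-F^Y=\log M(t).\label{eq:schur}
\end{gather}

Call a kernel $\varphi$ \emph{admissible} if $\varphi_x=\gamma(\Lambda)k_x$ with $\|\gamma\|_{\rm Lip}=\cO(1)$. Such a kernel is symmetric. We have $|1+m\lambda|\ge|m|\eta$, and $1/m=\cO(1)$ by \eqref{eq:m}. So the class is stable under $\Lambda$ and $S$. It contains $k$ and $g=Sk$. Also $u=\cO(1)$ by (A3). The next lemma is proved in the Appendix.

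\begin{lem}\label{lem:adm}
Let $\varphi,\psi$ be admissible. The following hold uniformly in $|Y|\le p$.

(a) $\varphi(x,y)=\cO(1)$ and $\widehat{\varphi_x}(y)=\cO(1)$.

(b) The kernels $\varphi$, $\varphi\psi-\E\varphi\psi$ and $(x,y)\mapsto\widehat{\varphi_x}(y)$ have operator norm $o(1)$.

(c) $\Gamma(\varphi_x,\psi_y)-\E[\Gamma(\varphi_x,\psi_y)\mid x,y]=\cO(p^{-1/2})$, also when $y=x$.
\end{lem}

Take $|Y|=p-1$ from now on. By \eqref{eq:schur} and exchangeability, $\E\Gamma^{Y\cup t}(\varphi,\psi)=\E[\varphi(t)\widehat\psi(t)/M(t)]$. Also $\int\varphi\widehat\psi\,dP=\la\varphi,\psi\ra-\Gamma(\Lambda\varphi,\psi)$. Write $1/M=m+(1/M-m)$, compare with \eqref{eq:add}, and replace $\varphi$ by $S\varphi$. This gives the exact identity
\begin{equation}\label{eq:star}
\E\Gamma(\varphi,\psi)=m\la S\varphi,\psi\ra+\E\Big[\Big(\frac1{M(t)}-m\Big)S\varphi(t)\,\widehat\psi(t)\Big]-\frac1p\E\frac{\widehat{S\varphi}(t)\,\widehat\psi(t)}{M(t)} .
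\end{equation}
We apply it to $\varphi_x$ and $\psi_y$, conditionally on $x$ and $y$.

\begin{lem}\label{lem:apriori}
Let $\varphi,\psi$ be admissible.

(a) $\delta=\cO(p^{-1/2})$. Also $\Gamma(\varphi_x,\psi_y)=m\la S\varphi_x,\psi_y\ra+\cO(p^{-1/2})$, including when $y=x$.

(b) $\E[\widehat{\varphi_x}(y)\mid x,y]=S\varphi(x,y)+o(1)$.

(c) $\E\delta=\cO(p^{-1})$.

By \eqref{eq:add}, these estimates persist if a bounded number of points is removed from $Y$.
\end{lem}

\begin{proof}
\textbf{Step 1. A closed equation.} Put $v(x)=\E[\delta(x)\mid x]$ and $\varrho=\|v\|_2+p^{-1/2}$. Trivially $\varrho=\cO(1)$, and $\delta-v=\cO(p^{-1/2})$ by Lemma \ref{lem:adm}(c). Equations \eqref{eq:m} and \eqref{eq:star} give
\begin{equation}\label{eq:v}
v(x)=\frac{u(x)}{\sqrt p}-\E\Big[\Big(\frac1{M(t)}-m\Big)g(x,t)w(x,t)\Bigm|x\Big]+\frac1p\E\Big[\frac{\widehat{g_x}(t)w(x,t)}{M(t)}\Bigm|x\Big].
\end{equation}
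Since $|1/M-m|\le\eta^{-2}|\delta|$, the Cauchy--Schwarz inequality yields $v=\cO(\varrho)$. Hence $\delta=\cO(\varrho)$.

Now apply \eqref{eq:star} to $\varphi_x$ and $k_y$, and multiply by $\sqrt p$. The first term becomes $m\Lambda S\varphi=\varphi-S\varphi$. For fixed $Y$, the second term composes the operator with kernel $\sqrt p\,S\varphi$, whose norm is $\cO(1)$, with the kernel $(1/M(t)-m)w(t,y)$. Taking Hilbert--Schmidt norms, we get
\begin{equation}\label{eq:off}
\big\|\E[\widehat{\varphi_x}(y)\mid x,y]-S\varphi(x,y)\big\|_2=\cO(\varrho).
\end{equation}
By interpolation with $L^6$, the $L^3$ norm of this difference is $\cO(\varrho^{1/2})$. Insert this and $1/M-m=-m^2v+\cO(p^{-1/2}+\varrho^2)$ into \eqref{eq:v}. If $\mathcal G$ is the operator with kernel $m^2g^2$, we obtain
\[
\|(1-\mathcal G)v\|_2=\cO(p^{-1/2}+\varrho^{3/2}).
\]

\textbf{Step 2. Stability.} Put $2\alpha=1-\theta(z,\bar z)$, so that $1/\alpha=\cO(1)$. By (A3), $\int|mg(x,t)|^2dP(t)=1-2\alpha+\cO(p^{-1/2})$. The set of $x$ where this integral exceeds $1-\alpha$ has probability $\cO(p^{-1})$. The part of $\mathcal G$ with a variable in that set has Hilbert--Schmidt norm $\cO(p^{-1/4})$. By Schur's test, the rest has norm at most $1-\alpha$.

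Hence there are $\varepsilon>0$ and $L=C\eta^{-C}$ such that, for large $p$ and $\eta\ge p^{-\varepsilon}$,
\[
\varrho\le L(p^{-1/2}+\varrho^{3/2}),\qquad (2L)^3<p^{1/2}.
\]
So either $\varrho\le2Lp^{-1/2}$ or $\varrho\ge(2L)^{-2}$, and the two ranges are disjoint.

For $\eta\ge1+2C_0$, the moment bounds used in \eqref{eq:v} are uniform in $z$, because $\|G^Y\|\le1$ and $|m|C_0\le1/2$. There \eqref{eq:v} gives $\varrho\le Cp^{-1/2}+C\eta^{-2}\varrho$. So the first alternative holds at a large fixed height, which we include in our bounded set. By continuity in $\eta$, it holds down to $\eta=p^{-\varepsilon}$. For smaller $\eta$, the bound $\varrho=\cO(1)$ already implies $\varrho=\cO(p^{-1/2})$. Now (a) and (b) follow from \eqref{eq:star} and \eqref{eq:off}.

\textbf{Step 3. The average.} From here on, $\theta$ and $\kappa$ without arguments are taken at $(z,z)$. Put $a=\E g^2=\theta/m^2$ and
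\[
e(t)=\int g(x,t)w(x,t)\,dP(x)=\la g_t,k_t\ra-\Gamma(\Lambda g_t,k_t).
\]
By (a) and (A3), $e=\la g_t,g_t\ra+\cO(p^{-1/2})=a+\cO(p^{-1/2})$. Average \eqref{eq:v} over $x$ and use
\begin{equation}\label{eq:taylor}
1/M-m=-m^2\delta+m^3\delta^2+\cO(p^{-3/2}).
\end{equation}
The result is
\begin{equation}\label{eq:Edelta}
(1-\theta)\,p\,\E\delta=m^2V_2-m\theta V_1+mV_3+\cO(p^{-1/2}),
\end{equation}
where
\[
V_1=p\,\E\delta^2,\qquad V_2=p\,\E[\delta(t)(e(t)-a)],\qquad V_3=\E[\widehat{g_x}(t)w(x,t)].
\]
Each $V_i$ is $\cO(1)$, which proves (c).
\end{proof}

\subsection{The path expansion}
We often integrate a product of kernels placed on the edges of a simple graph. Lemmas \ref{lem:adm}(b) and \ref{lem:edge} give the following \emph{edge rule}, valid for any edge with an integrated endpoint. If the edge carries one admissible kernel, or a centered product of two, the integral is $o(1)$. Consequently, a product $\varphi\psi$ on such an edge may be replaced by $\E\varphi\psi$.

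The variables $\widehat{\varphi_x}(y)$ have fluctuations of order one. The next lemma shows that those on different edges decorrelate.

\begin{lem}\label{lem:dec}
Let $Z=\widehat{\varphi_x}(y)$. Let $Z'$ be either $\sqrt p\,\delta(y)$ or a finite product of variables $\widehat{\psi_s}(t)$, where $s\neq t$ are test points with $\{s,t\}\ne\{x,y\}$. All kernels are admissible. Then, given the test points, the covariance of $Z$ and $Z'$ is $o(1)$.
\end{lem}

\begin{proof}
Let $\E_j$ denote conditioning on the test points and $Y_1,\dots,Y_j$. Let $\partial_j$ be the change caused by adding $Y_j$ to $Y\setminus Y_j$. The martingale decomposition of $Z'$ shows that the covariance equals
\[
\sum_j\E_0\big[\partial_jZ\,(\E_j-\E_{j-1})\partial_jZ'\big].
\]
By \eqref{eq:add}, $\sqrt p\,\partial_jZ=-\widehat{\varphi_x}(Y_j)w(y,Y_j)/M(Y_j)$, computed in $Y\setminus Y_j$. Likewise, up to $\cO(p^{-1/2})$, $\sqrt p\,\partial_jZ'$ is a finite sum of terms. In each of them $Y_j$ is joined only to the endpoints of one factor of $Z'$.

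Fix one such term, and realize $\E_j$ and $\E_{j-1}$ with independent copies of the later points. One of $x,y$ is not an endpoint of the chosen factor. That point is joined to $Y_j$ by a single kernel, $\widehat{\varphi_x}(Y_j)$ or $w(y,Y_j)$, whose operator norm is $o(1)$. By Lemma \ref{lem:edge}, the integral over $Y_j$ is $o(1)$. Each summand is therefore $o(1)/p$, uniformly in $j$.
\end{proof}

\begin{lem}\label{lem:path}
Let $\varphi,\psi$ be admissible, and let $y$ be independent of $x$ or equal to $x$. Given $x$ and $y$, the Hoeffding kernels of $Z=\sqrt p\,\Gamma(\varphi_x,\psi_y)$ satisfy, for each fixed $r$,
\[
Z_r(t_1,\dots,t_r)=(-1)^{r-1}m^r\sum_{\pi\in S_r}S\varphi(x,t_{\pi1})\,g(t_{\pi1},t_{\pi2})\cdots g(t_{\pi(r-1)},t_{\pi r})\,S\psi(t_{\pi r},y)+o(1).
\]
The one exception is $r=1$, $y=x$, where the constant $m\,\E[S\varphi\,S\psi]$ must be subtracted.
\end{lem}

\begin{proof}
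Write $Y=Y'\cup\{t_1,\dots,t_r\}$, and take hats with respect to $Y'$. The Schur complement on the $t_i$ is $\mathbf M=\mathbf D+\mathbf O$. Its diagonal part has entries $M(t_i)$, and its off-diagonal part has entries $p^{-1/2}w(t_i,t_j)$. For $B\subset\{1,\dots,r\}$,
\[
\Gamma^{Y'\cup t_B}(\varphi_x,\psi_y)=\Gamma^{Y'}(\varphi_x,\psi_y)+p^{-1}\,\widehat{\varphi_x}(t_B)^\top\mathbf M_B^{-1}\,\widehat{\psi_y}(t_B).
\]
Since $\|\mathbf M_B^{-1}\|$ and $\|\mathbf D^{-1}\|$ are at most $1/\eta$,
\[
\mathbf M_B^{-1}=\sum_{j<r}(-\mathbf D_B^{-1}\mathbf O_B)^j\mathbf D_B^{-1}+\cO(p^{-r/2}).
\]
The operator $\Pi$ kills every function that misses some $t_i$. So we may replace $\Gamma^Y$ by $\sum_B(-1)^{r-|B|}\Gamma^{Y'\cup t_B}$. This alternating sum retains only the walks that visit all $r$ points. With fewer than $r$ steps, these are the Hamilton paths. Since $1/M=m+\cO(p^{-1/2})$,
\[
Z_r=(-1)^{r-1}m^r\sum_\pi\Pi\,\E_{Y'}\big[\widehat{\varphi_x}(t_{\pi1})\,w(t_{\pi1},t_{\pi2})\cdots\widehat{\psi_y}(t_{\pi r})\big]+\cO(p^{-1/2}).
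\]
Outside the exceptional case the edges are distinct. By Lemmas \ref{lem:dec} and \ref{lem:apriori}(b), the expectation factorizes into the stated product. By the edge rule, $\Pi$ changes this product by $o(1)$.

For the exceptional case we need a covariance. By \eqref{eq:hoeff} and \eqref{eq:add}, the orders $r>r_0$ contribute at most $C/r_0$ to the expected conditional variance of $Z$. So covariances may be computed order by order. Two paths from $x$ to $t$ through the same $r$ points either coincide or leave an edge that carries a single kernel. The case already proved and the edge rule therefore give
\begin{equation}\label{eq:offcov}
\cov\big(\widehat{\varphi_x}(t),\widehat{\psi_x}(t)\mid x,t\big)=\E[S\varphi\,S\psi]\sum_{r\ge1}\theta^r+o(1).
\end{equation}
Thus $\E_{Y'}[\widehat{\varphi_x}(t)\widehat{\psi_x}(t)]$ equals $S\varphi(x,t)S\psi(x,t)$ plus a constant plus $o(1)$. Centering in $t$ and using (A3) finishes the proof.
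\end{proof}

Two cycles through $x$ and $r\ge2$ further points can coincide in two orientations. The same order-by-order computation thus gives
\begin{equation}\label{eq:diagcov}
p\,\E\cov\big(\Gamma(\varphi_x,k_x),\Gamma(k_x,k_x)\mid x\big)=m^2\cov(g\,S\varphi,g^2)+\frac{2\theta^2}{1-\theta}\,\E[g\,S\varphi]+o(1).
\end{equation}
We also need the conditional mean on the diagonal:
\begin{equation}\label{eq:diagmean}
\sqrt p\,\big(\E[\Gamma(\varphi_x,k_x)\mid x]-m\la S\varphi_x,k_x\ra\big)=o(1).
\end{equation}
Indeed, by \eqref{eq:star} the left side is $-m^2\E[\sqrt p\,\delta(t)S\varphi(x,t)w(x,t)\mid x]+o(1)$. Lemma \ref{lem:dec} lets us replace $\delta(t)w(x,t)$ by $v(t)g(x,t)$. The edge rule then leaves $-m^2\E[g\,S\varphi]\sqrt p\,\E\delta+o(1)$, which is $o(1)$ by Lemma \ref{lem:apriori}(c). In particular $\sqrt p\,v=u+o(1)$.

\subsection{Proof of Lemma \ref{lem:clt}}
\textbf{Step 1. Hoeffding components.} Take $Y=(X_2,\dots,X_p)$. Both $M$ and $1/m$ lie in the half-plane $\Im\le-\eta$. So \eqref{eq:schur} and Taylor's formula give
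\[
F-F^Y=\log(1/m)+m\delta(X_1)+\cO(p^{-1}).
\]
By \eqref{eq:hoeff}, $\|F-\E F\|_2=\cO(1)$, and the orders $r>r_0$ carry variance at most $C/r_0$.

The remainder $\cO(p^{-1})$ is symmetric in $X_2,\dots,X_p$. Its component on $\{1,\dots,r\}$ therefore has $L^2$ norm $\cO(p^{-(r+1)/2})$, which is negligible. By \eqref{eq:diagmean} and Lemma \ref{lem:path}, up to errors that vanish in $L^2$,
\[
F_1=mu,\qquad F_2=-m^2(g^2-a),\qquad F_r=2(-1)^{r-1}m^r\sum_{\text{cycles}}\ \prod_{\text{edges}}g\quad(r\ge3).
\]
The sum runs over the $(r-1)!/2$ undirected Hamilton cycles on $r$ points. Applying $\Pi$ to the right sides changes them by $o(1)$. So it suffices to treat finitely many sums $p^{-r/2}\sum_{|A|=r}$ of these centered kernels, all of which are $\cO(1)$.

\textbf{Step 2. Moments.} Expand the expectation of a product of such sums, taken at arbitrary nonreal points. A term vanishes unless every index occurs at least twice. The terms in which some index occurs three or more times contribute $\cO(p^{-1/2})$ in total. So each index occurs in exactly two factors, and we may now drop $\Pi$.

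Regard a factor of order one as a weighted vertex, a factor of order two as one edge carrying $g^2-a$, and any other factor as a cycle. If some edge belongs to only one factor, the term is $o(1)$ by the edge rule. Otherwise, since each vertex lies in only two factors, all edges of a given factor are shared with one and the same partner. So the factors form vertex-disjoint pairs with identical graphs. This is Wick's formula.

The pairs of order one contribute $mm'\E uu'$ to the covariance. Those of order two contribute
\[
\tfrac12(mm')^2\cov(g^2,g'^2)=\tfrac12(mm')^2\kappa(z,z')+\theta(z,z')^2 .
\]
By the edge rule, those of order $r\ge3$ contribute
\[
\frac4{r!}\,\frac{(r-1)!}2\,\theta(z,z')^r=\frac2r\,\theta(z,z')^r .
\]
The sum over $r$ is $\cC(z,z')$. Apply the method of moments along subsequences, and then let $r_0\to\infty$. \qed

\subsection{Proof of Lemma \ref{lem:mean}}
We have $\E\tr G=p\,\E(1/M)$. Equations \eqref{eq:taylor} and \eqref{eq:Edelta} give
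\begin{equation}\label{eq:bias}
\E\tr G-pm=\frac{m^2}{1-\theta}\,\big(mV_1-m^2V_2-mV_3\big)+\cO(p^{-1/2}).
\end{equation}
This is $\cO(1)$. To evaluate it, regard $g,u,a,\theta,\kappa,\beta$ as functions of $m$, and denote $\partial/\partial m$ by a dot. Then
\[
\dot g=-\Lambda Sg,\qquad Sg=g+m\dot g,\qquad \dot u=-\sqrt p\,(\la g_x,g_x\ra-a),\qquad \kappa=\E g^4-3a^2 .
\]
By \eqref{eq:diagmean}, the conditional means of $\sqrt p\,\delta$ and $\sqrt p\,(e-a)$ are $u+o(1)$ and $-\dot u+o(1)$. Use \eqref{eq:diagcov} with $\varphi=k$ for $V_1$ and with $\varphi=\Lambda g$ for $V_2$. Use Lemma \ref{lem:apriori}(b) and \eqref{eq:offcov} for $V_3$. Up to $o(1)$,
\begin{gather*}
V_1=\E u^2+m^2\kappa+\frac{2a\theta}{1-\theta},\qquad
V_2=-\E u\dot u-\frac{m^2\dot\kappa}4-\frac{\dot a\,\theta}{1-\theta},\\
V_3=\frac{\E[g\,Sg]}{1-\theta}=\frac{\dot\theta}{2m(1-\theta)} .
\end{gather*}
Since $\dot\theta=2ma+m^2\dot a$,
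\[
mV_1-m^2V_2-mV_3=\frac{\partial}{\partial m}\Big(\frac{m^2\E u^2}2+\frac{m^4\kappa}4\Big)+\frac{(\theta-\frac12)\dot\theta}{1-\theta}+o(1)=-\dot\beta+o(1).
\]
The prefactor in \eqref{eq:bias} is $dm/dz$, so the lemma follows. \qed

\subsection{Proof of Theorem \ref{thm:U}}
\textbf{Step 1. Rank kernels satisfy (U).} A rank kernel is a finite combination of products of indicators. Let $\bar h_j(\alpha,\alpha')$ be its mean given that $x_1,\dots,x_j$ have ranks $\alpha$ in $x$ and $y_1,\dots,y_j$ have ranks $\alpha'$ in $y$. Let $B_\alpha(x_1,\dots,x_j)$ be the conditional probability of the ranks $\alpha$. By permutation invariance,
\[
\E[h\mid x_1,\dots,x_j,y]=\sum_\alpha B_\alpha(x)\bar h_j(\alpha,\alpha'(y)),\qquad h_j=\sum_{\alpha,\alpha'}B_\alpha(x)\bar h_j(\alpha,\alpha')B_{\alpha'}(y).
\]
For each ordering of $x_1,\dots,x_j$, the nonzero $B_\alpha$ are the multinomial probabilities in the spacings. So the $B_\alpha$ are linearly independent. Since $\bar h_0=0$ and $\bar h_\ell\ne0$, (U) holds with the least $d$ for which $\bar h_d\ne0$.

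\textbf{Step 2. Condition (A1).} Put $k^0=\sum_jt_j\zeta_j$, with operator $\Lambda^0$. Each $e_j$ is centered in each variable. Hence the coordinates of the vector $\phi(x)=(e_j(x_A))_{j,A}$ are orthonormal, and the measure attached to $\Lambda^0$ is $\nu^0$. The Hoeffding decomposition in the pairs $(x_i,y_i)$, together with Lemma \ref{lem:hyper}, gives
\begin{equation}\label{eq:lead}
\|K\|_2\asymp n^{-d/2},\qquad k=(1+O(n^{-1}))\,k^0+k^1,\qquad \|k^0\|_q+\sqrt n\,\|k^1\|_q=O(1).
\end{equation}
Here $k^1$ has only components of order greater than $d$.

Let $P_I$ be the projection of $L^2(P)$ onto the Hoeffding components indexed by the sets $A\subset I$ with $|A|\ge d$. By (U), the operator with kernel $h(x_I;y_I)$ lies between $\pm\|h\|_2P_I$. The average of the $P_I$ has norm $\binom\ell d/\binom nd$. Hence $\|\Lambda\|_\op\le C\sqrt{c_n}$, and so $\|k^{(2)}\|_2\le C$.

Up to relabeling, the integrals $\int h(x_I;t_I)h(t_{I'};y_{I'})\,dP(t)$ are finitely many fixed functions. So $k^{(2)}$ is a linear combination of their U-statistics, and Lemma \ref{lem:hyper} bounds all its moments.

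\textbf{Step 3. Conditions (A2) and (A3).} Put $N=\binom nd$. The covariance of $e_i(x_A)e_j(x_B)$ and $e_{i'}(x_{A'})e_{j'}(x_{B'})$ is bounded. It vanishes unless $A'\triangle B'\subset A\cup B$ and $A'\cup B'$ meets $A\cup B$. Given $A$ and $B$, this leaves $O(n^{d-1})$ pairs $(A',B')$. Thus, for every matrix $\mathbf B$,
\begin{equation}\label{eq:gram}
\var(\phi^\top\mathbf B\phi)\le C\,\frac Nn\,\|\mathbf B\|_\HS^2 .
\end{equation}
By duality, $\|\E s\phi\phi^\top\|_\HS^2\le C(N/n)\|s\|_2^2$ for centered functions $s$. For general $s$ the bound is $CN\|s\|_2^2$.

Let $Q=N^{-1}(\phi(x)^\top\mathbf B\phi(y))^2$ with $\|\mathbf B\|=O(1)$. Then
\[
|\la s,Qs'\ra|\le CN^{-1}\|\E s\phi\phi^\top\|_\HS\,\|\E s'\phi\phi^\top\|_\HS ,
\]
so $\|Q-\E Q\|_\op=O(n^{-1/2})$. This proves (A2) for $k^0$. By \eqref{eq:lead}, $\|\Lambda-\Lambda^0\|_\HS^2=O(p/n)$. So $k-k^0$ and $k^{(2)}-(k^0)^{(2)}$ tend to zero in $L^2$, and hence in $L^4$. This transfers (A2) to $k$.

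For a rank kernel, $\la\gamma(\Lambda)k_x,k_x\ra$ is a permutation invariant function of the ranks of $x$. It is therefore constant, which gives (A3) and $u=0$.

In general, \eqref{eq:lead} lets us replace this function by $\la\gamma(\Lambda)k^0_x,k^0_x\ra$, with an error $O(n^{-1/2}\|\gamma\|_\infty)$ in $L^q$. The latter equals $N^{-1}\phi^\top\mathbf B\phi$ with $\|\mathbf B\|\le\|\gamma\|_\infty$. By \eqref{eq:gram}, its variance is $O(\|\gamma\|_\infty^2/n)$. It is symmetric in $x$, so it is a linear combination of finitely many fixed U-statistics. Lemma \ref{lem:hyper} now gives (A3) when $p=O(n)$.

\textbf{Step 4. Assertion (i).} For a Lipschitz function $\Psi$ one has $\|\Psi(\Lambda)-\Psi(\Lambda^0)\|_\HS\le\|\Psi\|_{\rm Lip}\|\Lambda-\Lambda^0\|_\HS$. Take $\Psi(\lambda)=\lambda\gamma(\lambda)$. Then $\gamma(\Lambda)k-\gamma(\Lambda^0)k^0\to0$ in $L^2$, and by interpolation in every $L^q$. Both claims in (i) follow. By uniqueness in \eqref{eq:m}, $\mu$ converges weakly to $\mu_\infty$.

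\textbf{Step 5. Assertion (ii).} Let $\mathcal V_j\subset L^2(S_n)$ be the span of the functions of $j$ ranks. It is the sum of the isotypic components whose Young diagrams have first row at least $n-j$ \citep[Theorem 7]{EFP}. The range of $\Lambda$ lies in $\mathcal V_\ell$.

The range is also orthogonal to $\mathcal V_{d-1}$. To see this, condition on $d-1$ ranks and on the set of ranks taken on $I$. The ordering within $I$ is then uniform subject to at most $d-1$ prescribed positions, and $\bar h_j=0$ for $j<d$.

By the hook length formula, every nonzero eigenvalue of $\Lambda$ thus has multiplicity at least $n^d/C$. If it is at distance $\varepsilon$ from the spectrum of $\Lambda^0$, then $\varepsilon^2n^d/C\le\|\Lambda-\Lambda^0\|_\HS^2=O(p/n)$. So the whole spectrum of $\Lambda$ approaches $\{0\}\cup\{t_j\sqrt c\}$.

Let $x_0\in\R\setminus\supp\mu_\infty$. By Lemma \ref{lem:law}, $\omega_\infty(x_0)$ lies outside this finite set, and $d\omega_\infty/dz>0$ at $x_0$. Hence the maps $\omega\mapsto\omega-\int(\lambda-\omega)^{-1}\nu(d\lambda)$ converge uniformly near $\omega_\infty(x_0)$ to the local inverse of $\omega_\infty$. For large $p$ they have inverses on a fixed disc about $x_0$. These inverses do not vanish, and they preserve the real line and the half-planes. By uniqueness they equal $-1/m$, so $\mu$ does not charge the disc.

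The same argument works near infinity, and compactness gives the claim on supports. The extreme eigenvalues converge by Theorem \ref{thm:main}(ii) and the convergence of the spectral distribution.

\textbf{Step 6. Assertion (iii).} For smooth $\gamma$, put $\Psi(\lambda)=\lambda^2(\gamma(\lambda)-\gamma(0))$. Both $\nu$ and $\nu^0$ have mass one, so
\[
\int\gamma\,d(\nu-\nu^0)=p^{-1}\big(\tr\Psi(\Lambda)-\tr\Psi(\Lambda^0)\big).
\]
The difference of traces equals $\tr\Psi'(\Lambda^0)(\Lambda-\Lambda^0)$, up to $\frac12\sup|\Psi''|\,\|\Lambda-\Lambda^0\|_\HS^2$. For $|\lambda|\le C\sqrt{c_n}$, both $|\Psi''|$ and $|\Psi'(\lambda)/\lambda|$ are $O(\sqrt{c_n}\|\gamma\|_{C^2})$. The kernel of $\Psi'(\Lambda^0)$ is orthogonal to $k^1$. So \eqref{eq:lead} gives
\[
\int\gamma\,d(\nu-\nu^0)=O(\|\gamma\|_{C^2}\sqrt{c_n}/n).
\]
Consequently $m(z)$ solves the equation of $\nu^0$ at a point $z_1=z+\cO(\sqrt{c_n}/n)$. Let $m^0$ be the Stieltjes transform of $\mu^0$. Then $|m(z)-m^0(z)|\le4|z-z_1|/\eta^2$. This follows from uniqueness if $|z-z_1|\le\eta/2$, and is trivial otherwise. Since $p\sqrt{c_n}/n\to0$, the Helffer--Sj\"ostrand formula gives $p\int f\,d(\mu-\mu^0)\to0$. \qed

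\subsection{Proof of Theorem \ref{thm:rank}}
Invariance gives (A3) and $u=0$, as above. Let $Q$ be $k^2$ or $(k^{(2)})^2$. In each variable it is a sum of functions of at most $n-2$ ranks. So $Q-\E Q$ annihilates the sign character as well as the constants, and it commutes with $S_n$. For $n\ge5$, all other irreducible representations have dimension at least $n-1$. Hence $\|Q-\E Q\|_\op\le\|Q\|_2/\sqrt{n-1}$, and (A1) implies (A2).

For Spearman's kernel, $\Lambda$ is $\sqrt{p/(n-1)}$ times a projection. Also $k$ is a linear combination of rank U-statistics of order at most three. Lemma \ref{lem:hyper} gives (A1).

For Chatterjee's kernel, define two vectors indexed by the pairs $\{i,j\}$:
\[
\mathbf a(\sigma)_{ij}=\mathbf 1\{|\sigma_i-\sigma_j|=1\},\qquad \mathbf c(\sigma)_{ij}=|\sigma_i-\sigma_j|/n .
\]
By definition, $\xi(\sigma,\tau)=1-\frac{3n}{n^2-1}\mathbf a(\sigma)^\top\mathbf c(\tau)$. The space of such vectors splits into three inequivalent irreducible representations, of dimensions $1$, $n-1$ and $n(n-3)/2$. Denote the components by the subscripts $0,1,2$. We have $|\mathbf a|^2\le n$, $|\mathbf c|^2\le n^2$ and $|\mathbf a_0|^2\le2$. All but two of the row sums of $\mathbf a$ equal $2$, so $|\mathbf a_1|^2=O(1/n)$. Put
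\[
\phi=\big(\sqrt n\,\mathbf a_1+\mathbf a_2,\ \ \mathbf c_1/n+\mathbf c_2/\sqrt n\big).
\]
Since $\E\xi=0$, we have $k=\phi(\sigma)^\top\mathbf B\phi(\tau)$ with $\|\mathbf B\|=O(1)$. By Schur's lemma, $\|\E\phi\phi^\top\|=O(1/n)$. So $\|\Lambda\|_\op=O(\sqrt p/n)$, and $k^{(2)}$ is also a bounded bilinear form in $\phi$. By Lemma \ref{lem:tensor}, it remains to bound the moments of $\phi(\sigma)^\top\phi(\tau)$.

The components with subscript $1$ contribute bounded terms. Up to $O(1)$, $\mathbf a_2(\sigma)^\top\mathbf a_2(\tau)$ is the number of common adjacencies of $\sigma$ and $\tau$. The $j$th factorial moment of this number is at most $(n-1)\cdots(n-j)\,2^j(n-j)!/n!\le2^j$. Finally, $\mathbf c_2(\sigma)^\top\mathbf c_2(\tau)$ has $L^2$ norm $O(n)$ by Schur's lemma. It is a linear combination of rank U-statistics of order at most six, because $|\sigma_i-\sigma_j|-1$ counts the observations ranked between $i$ and $j$. Lemma \ref{lem:hyper} completes the proof. \qed

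\appendix
\section{Auxiliary lemmas}
\begin{lem}\label{lem:tensor}
Let $\mathbf a,\mathbf c$ be independent random vectors in a Hilbert space, with independent copies $\mathbf a',\mathbf c'$. For a bounded operator $B$ and even $q$,
\[
\|\mathbf c^*B\mathbf a\|_q\le\|B\|\,\|\mathbf a^*\mathbf a'\|_q^{1/2}\,\|\mathbf c^*\mathbf c'\|_q^{1/2}.
\]
\end{lem}
\begin{proof}
By truncation we may assume that the vectors are bounded. Write $q=2j$ and $W_{\mathbf a}=\E(\mathbf a\mathbf a^*)^{\otimes j}$. Then
\[
\E|\mathbf c^*B\mathbf a|^q=\tr\big(B^{\otimes j}W_{\mathbf a}B^{*\otimes j}W_{\mathbf c}\big)\le\|B\|^q\|W_{\mathbf a}\|_\HS\|W_{\mathbf c}\|_\HS ,
\]
and $\|W_{\mathbf a}\|_\HS^2=\E|\mathbf a^*\mathbf a'|^q$.
\end{proof}

\begin{lem}\label{lem:edge}
Let $Q$ be a kernel, possibly random but independent of $x$ and $t$, with $Q(x,t)=\cO(1)$ and $\|Q\|_\op=o(1)$. Let $Z,Z'=\cO(1)$, where $Z$ does not depend on $t$ and $Z'$ does not depend on $x$. Then $\int Z\,Q(x,t)\,Z'\,dP(t)=o(1)$.
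\end{lem}
\begin{proof}
Fix all other variables. The norm of $\int QZ'\,dP(t)$ in $L^2(dP(x))$ is at most $\|Q\|_\op\|Z'\|_{L^2(dP(t))}$. So this integral tends to zero in $L^1$. It is also $\cO(1)$, and hence $o(1)$. Multiply by $Z$.
\end{proof}

\begin{lem}\label{lem:hyper}
Fix finitely many kernels with all moments finite. Every linear combination $Z$ of their U-statistics satisfies $\|Z-\E Z\|_q\le C_q\|Z-\E Z\|_2$, where $C_q$ depends neither on the sample size $n$ nor on the coefficients.
\end{lem}
\begin{proof}
The Hoeffding component of $Z$ of order $j$ is $\sum_{|A|=j}\psi(x_A)$, where $\psi$ is completely degenerate and lies in a fixed finite-dimensional space. Expand an even power of this sum. A term has zero mean unless each index occurs at least twice. So the $L^q$ norm of the sum is at most $Cn^{j/2}\|\psi\|_q\le C'n^{j/2}\|\psi\|_2$, which is comparable to its $L^2$ norm. The components are orthogonal and boundedly many.
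\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:law}]
Equation \eqref{eq:m} says that $\omega-z=\int(\lambda-\omega)^{-1}\nu(d\lambda)$. Taking imaginary parts gives $\int|\lambda-\omega|^{-2}d\nu=1-\eta/\Im\omega<1$ for every solution in $\C^+$. Two distinct solutions would satisfy $\int(\lambda-\omega_1)^{-1}(\lambda-\omega_2)^{-1}d\nu=1$, contradicting the Cauchy--Schwarz inequality.

For real $\lambda$, the function $(\lambda-\omega)^{-1}$ preserves $\C^+$ and is asymptotic to $-1/z$. So it is the Stieltjes transform of a probability measure $\mu_\lambda$. Then $\omega-z$ is the Stieltjes transform of $\bar\mu=\int\mu_\lambda\,\nu(d\lambda)$.

The function $m$ has no zero off $\supp\mu$. At such a zero, the left side of \eqref{eq:m} would blow up while the right side stays bounded. Hence $\omega$ is analytic there, and real at real points. It follows that $\bar\mu$ is supported in $\supp\mu$, and so is $\mu_\lambda$ for each atom $\lambda$ of $\nu$. Also $\mu_0=\mu$. This gives $|\lambda-\omega|\ge\Delta$.

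Finally, $1-\theta(z,\bar z)=\eta/\Im\omega=(1+\int|x-z|^{-2}d\bar\mu)^{-1}$, and the outer equality extends to real $z$ by continuity. The remaining claims follow by differentiation and by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:adm}]
(a) Write $\gamma(\Lambda)=\gamma(0)+\Lambda B$, where $B$ is a function of $\Lambda$ of norm $\cO(1)$. Then
\begin{equation}\label{eq:split}
\varphi(x,y)=\gamma(0)k(x,y)+\sqrt p\,\la Bk_x,k_y\ra .
\end{equation}
By Lemma \ref{lem:tensor}, the last term has $L^q$ norm at most $\|B\|\|k^{(2)}\|_q$.

Next apply Lemma \ref{lem:tensor}, given $Y$, to the vectors $(\varphi(x,Y_i))_i$ and $(k(y,Y_i))_i$ and the operator $G^Y$. This reduces the bound on $\sqrt p\,\Gamma(\varphi_x,k_y)$ to bounds on sums of the form $p^{-1/2}\sum_i\varphi(x,Y_i)\overline{\varphi(x',Y_i)}$. Given $x$ and $x'$, the summands are i.i.d. The conditional mean is $(|Y|/p)\sqrt p\,\la|\gamma|^2(\Lambda)k_x,k_{x'}\ra=\cO(1)$. The centered sum is $\cO(1)$ by the Marcinkiewicz--Zygmund inequality.

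(c) By (a) and \eqref{eq:add}, each martingale difference is $\cO(p^{-1})$. Apply Burkholder's inequality.

(b) As an operator, $\varphi$ equals $p^{-1/2}\Lambda\gamma(\Lambda)$. This proves the first claim.

For the third claim, let $\mathbf J=(\la k_{Y_i},k_{Y_j}\ra)_{ij}$. The Gram matrix of the functions $\varphi_{Y_i}$ is at most $\|\gamma\|_\infty^2\mathbf J$. So the kernel $\sqrt p\,\Gamma(\varphi_x,k_y)$ has operator norm at most $p^{-1/2}\eta^{-1}\|\gamma\|_\infty\|\mathbf J\|$. We bound $\|\mathbf J\|$ through the expected trace of fourth powers. The diagonal part of $\mathbf J$ gives $O(p)$. The off-diagonal entries are $p^{-1/2}k^{(2)}(Y_i,Y_j)$. For them, the terms with four distinct indices contribute at most $\tr\Lambda^8=O(p)$, and the other terms contribute $O(p^3\cdot p^{-2})$. Thus $\E\|\mathbf J\|^4=O(p)$, which is enough.

For the second claim, put $Q=\varphi\psi-\E\varphi\psi$. The part of a unit vector of $L^2$ where its modulus exceeds $L$ has $L^{4/3}$ norm at most $L^{-1/2}$. Since $\|Q\|_4$ is bounded, it suffices to show that $\la s,Qs'\ra\to0$ uniformly over real $s,s'$ bounded by a fixed constant. For constant $s$ this follows from (A3). So let $s$ be centered.

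Expand $\varphi\psi$ using \eqref{eq:split}. The multiple of $k^2$ is covered by (A2). Viewing $s$ and $s'$ as multiplication operators, every other term has the form $p^{-1}\tr(s\Lambda B_1s'\Lambda B_2\Lambda)$ with $B_1,B_2$ bounded. Its modulus is at most $Cp^{-1}\|\Lambda s\Lambda\|_\HS\|\Lambda\|_\HS$. Now $\|\Lambda\|_\HS^2=O(p)$, while $\|\Lambda s\Lambda\|_\HS^2=p\,\la s,(k^{(2)})^2s\ra=o(p)$ by (A2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:app}]
For all three kernels $h_1=0$, and $h_2$ is a positive multiple of $e(x_1,x_2)e(y_1,y_2)$, where
\[
e(s,t)=\sum_{i\ge1}2i^{-2}\cos(\pi is)\cos(\pi it);
\]
see \citet{DHS} and \citet[Proposition 2.1]{DHY26}. So $d=2$, $h_2$ has rank one, and $t_1=1$.

By the limit theorem for degenerate U-statistics, $k$ converges in law to the standardized version of $\sum_{i,j}(ij)^{-2}(N_{ij}^2-1)$, where the $N_{ij}$ are independent standard normal variables. Moments converge by (A1). Hence
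\[
\kappa_4=12\Big(\frac{\sum_i i^{-8}}{(\sum_i i^{-4})^2}\Big)^2=12\Big(\frac67\Big)^2=\frac{432}{49}.
\]
The formulas now follow from Theorem \ref{thm:U}, Remark \ref{rem:kappa} and dominated convergence in the brackets.

For $f(x)=\log(x+s)$, integration by parts and Cauchy's formula outside the support give $[f,\beta]=\beta(-s)$ and $[f\otimes f,\cC]=\cC(-s,-s)$. When $p=o(n^{4/3})$ we have $c=0$, so $\theta(-s,-s)\to\vartheta$. Theorem \ref{thm:U}(iii) supplies the centering.
\end{proof}

\end{document}
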